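\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\J}{\mathbf{j}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\td}{tr.deg}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
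\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\calclayout

\begin{document}

\title[Systems involving $j,j',j''$]{Systems of equations involving the modular $j$-function and its derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Existential closedness, $j$-function, quasimodular forms, unipotent flows}
\subjclass[2020]{11F03, 11F11, 11U09}

\begin{abstract}
We prove the Existential Closedness with Derivatives conjecture for two classes of varieties in $\C^{4n}$, with $n$ arbitrary. The first consists of all varieties lying over a curve, that is, equations in $j$, $j'$, $j''$ evaluated at any number of algebraic functions of one variable. The second consists of dominant systems of $n$ equations in $n$ unknowns which involve at most one second derivative, and of triangular combinations of such systems. Both results contain the case $n=1$, due to Aslanyan, Eterovi\'c and Mantova. The full conjecture remains open.
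\end{abstract}

\maketitle

\section{Introduction}

Existential Closedness problems ask for a Nullstellensatz for a given transcendental function: a system of equations involving the function should be solvable unless it is overdetermined or conflicts with a functional equation. They originate in Zilber's work on complex exponentiation; see \cite{Asl24} for a survey. This paper concerns the $j$-function and its derivatives.

Extend $j$ from the upper half-plane $\h$ to $\h_\pm=\C\setminus\R$ by $j(z)=j(-z)$, and put $\J=(j,j',j'')$. We use coordinates $X_k$ and $Y_k=(Y_{k,0},Y_{k,1},Y_{k,2})$, $1\le k\le n$, on $\C^{4n}$. A \emph{solution} of a variety $V\subseteq\C^{4n}$ is a point of $V$ with $X_k=z_k\in\h_\pm$ and $Y_k=\J(z_k)$ for all $k$. An irreducible $V$ is \emph{broad} if its projection to $(X_k,Y_k)_{k\in I}$ has dimension at least $3|I|$ for every $I$. It is \emph{free} if no coordinate is constant on it, no two $X_k$ are related by an element of $\PGL_2(\Q)$, and no two $Y_{k,0}$ are related by a modular polynomial. The \emph{Existential Closedness with Derivatives} conjecture (ECD) of Aslanyan and Kirby \cite{AK22} predicts that broad and free varieties have Zariski dense sets of solutions. It was first stated on $\h$, but both half-planes are needed even without derivatives \cite{Asl26}.

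Without derivatives the problem is now settled. Eterovi\'c and Herrero \cite{EH21} treated varieties that project dominantly to the $X$-coordinates, Gallinaro \cite{Gal25} treated products with real M\"obius varieties, and Aslanyan \cite{Asl26} recently proved the general case. With derivatives, the strongest result we know of is the case $n=1$, due to Aslanyan, Eterovi\'c and Mantova \cite{AEM}: if $F\in\C[X,Y_0,Y_1,Y_2]\setminus\C[X]$ is coprime to $Y_0(Y_0-1728)Y_1$, then the solutions of $F(z,\J(z))=0$ are Zariski dense in the hypersurface $F=0$.

We extend this theorem to arbitrary $n$ in two directions. Call $V$ \emph{non-degenerate} if it is irreducible and no $Y_{k,0}(Y_{k,0}-1728)Y_{k,1}$ vanishes identically on it. Free varieties are non-degenerate. Our first result proves ECD whenever the projection to the $X$-coordinates is a curve.

\begin{theorem}\label{thm:curve}
Let $V\subseteq\C^{4n}$ be non-degenerate with $\dim V\ge 3n$, and suppose that the Zariski closure $W$ of its projection to the $X$-coordinates is a curve. Suppose that no $X_k$ is constant on $W$ and that no two $X_k$ are related on $W$ by an element of $\PGL_2(\Q)$. Then $V$ has a Zariski dense set of solutions.
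\end{theorem}

This covers equations such as $j''(z)j'(z^2)+j''(z+\sqrt2)=zj'(iz)$. For $n=1$ the solutions we find lie in $\h$, so we obtain a new proof of the theorem of \cite{AEM}.

The second result concerns $n$ independent unknowns. For $I\subseteq\{1,\dots,n\}$, let $V_I$ be the Zariski closure of the projection of $V$ to all the $X_k$ and the $Y_k$ with $k\in I$. Call $V$ \emph{dominant} if $\dim V=3n$ and $\dim V_I\ge n+2|I|$ for all $I$. By Rado's theorem (see \S\ref{sec:prelim}), this means that we can discard one coordinate from each $Y_k$ so that $V$ is generically finite over the space of the remaining $3n$ coordinates. A variety \emph{involves} a coordinate if it is not invariant under translations in that coordinate.

\begin{theorem}\label{thm:main}
Let $V\subseteq\C^{4n}$ be non-degenerate and dominant. Suppose there is a chain $\emptyset=I_0\subseteq\dots\subseteq I_r=\{1,\dots,n\}$ such that, for $1\le l\le r$, we have $\dim V_{I_l}=n+2|I_l|$ and $V_{I_l}$ involves $Y_{k,2}$ for at most one $k\in I_l\setminus I_{l-1}$. Then $V$ has a Zariski dense set of solutions.
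\end{theorem}

The extreme cases $r=1$ and $r=n$ read as follows.

\begin{corollary}
A non-degenerate dominant variety $V$ has a Zariski dense set of solutions in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $V$ involves at most one of the second derivatives $Y_{1,2},\dots,Y_{n,2}$;
\item $V$ is triangular, that is, $\dim V_{\{1,\dots,l\}}=n+2l$ for all $l$.
\end{enumerate}
\end{corollary}

For example, (i) applies to every system
\[ j'(z_k)=F_k\bigl(z_1,\dots,z_n,j(z_1),\dots,j(z_n)\bigr)\qquad(1\le k\le n) \]
in which the $F_k$ are non-zero rational functions. Theorems \ref{thm:curve} and \ref{thm:main} are the analogues of the theorems of Mantova--Masser \cite{MM24} and Brownawell--Masser \cite{BM17} for $\exp$. We do not prove ECD in full, even for $n=2$; see \S\ref{subsec:examples}.

As in \cite{EH21,AEM,Asl26}, we substitute $z=\gamma\tau$ with $\gamma\in\SL_2(\Z)$ large, solve a limiting system, and return by Rouch\'e's theorem. Derivatives make the equations blow up under this substitution, and the work lies in finding a limit that can be solved. Sometimes $\tau$ has to move towards the cusp together with $\gamma$. For instance, the equation $\Delta(z)=1$ becomes $(c\tau+d)^{12}\Delta(\tau)=1$, which forces $\im\tau\approx\frac6\pi\log|c\tau+d|$. A similar division between bounded $\tau$ and the cusp appears in \cite{AEM}.

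\subsection{Structure of the paper}
\begin{description}
\item[\S\ref{sec:prelim}] We replace $\J$ by Eisenstein series and state the results we quote.
\item[\S\ref{sec:approx}] We describe some limits of Eisenstein series near the real line.
\item[\S\ref{sec:one}] We prove Theorem \ref{thm:curve} by potential theory.
\item[\S\ref{sec:trans}] We solve the limiting systems needed for Theorem \ref{thm:main}.
\item[\S\ref{sec:main}] We construct those systems with valuations and prove Theorem \ref{thm:main}.
\end{description}

\section{Preliminaries}\label{sec:prelim}

Write points of $\C^3$ as $e=(P,Q,R)$, give the coordinates the weights $1,2,3$, and put
\[ \lambda\cdot e=(\lambda P,\lambda^2Q,\lambda^3R),\qquad \delta=Q^3-R^2,\qquad \kappa=\frac6{\pi i}. \]
The words \emph{homogeneous} and \emph{weight} refer to this grading. Let $E=(E_2,E_4,E_6)$ be the normalised Eisenstein series, extended to $\h_\pm$ by $E(-z)=(-1)\cdot E(z)$. For the following facts see \cite{Zag08}. The function $\delta(E)=1728\Delta$ has no zeroes, and $E'=2\pi i\,\D(E)$, where
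\[ \D=\left(\frac{P^2-Q}{12},\ \frac{PQ-R}3,\ \frac{PR-Q^2}2\right) \]
is Ramanujan's vector field. Hence $\J$ is the composite of $E$ with the map
\[ Y_0=\frac{1728Q^3}{\delta},\quad Y_1=-2\pi i\,Y_0\frac RQ,\quad Y_2=(2\pi i)^2Y_0\left(\frac{2R^2}{3Q^2}+\frac Q2-\frac{PR}{6Q}\right). \]
This map is an isomorphism from $\{QR\delta\ne0\}$ to $\{Y_0(Y_0-1728)Y_1\ne0\}$, and $\C(Q,R)=\C(Y_0,Y_1)$. From now on we therefore use coordinates $e_k=(P_k,Q_k,R_k)$ in place of $Y_k$, and write $\delta_k=\delta(e_k)$. Solutions become points $(z_k,E(z_k))_k$, non-degeneracy means that no $Q_kR_k\delta_k$ vanishes identically, and $P_k$ takes over the role of $Y_{k,2}$.

We quote the following results.
\begin{itemize}[leftmargin=*]
\item \emph{Mahler} \cite{Mah69}. The functions $j,j',j''$, and so $E_2,E_4,E_6$, are algebraically independent over $\C(z)$.
\item \emph{Pila} \cite{Pil13}. Let $f_1,\dots,f_n$ be non-constant rational functions on a variety $W$ which take values in $\h$ near some point, and suppose no two are related by $\GL_2^+(\Q)$. Then the $3n$ components of the $\J(f_k)$ are algebraically independent over $\C(W)$.
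\item \emph{Rado} \cite{Rad42}. Given subsets $A_1,\dots,A_n$ of a vector space, one can choose linearly independent $a_k\in A_k$ if and only if $\bigcup_{k\in I}A_k$ has rank at least $|I|$ for all $I$.
\item \emph{Rouch\'e}. An isolated zero of a holomorphic map between open subsets of $\C^N$ persists under uniformly small holomorphic perturbations.
\item \emph{Compactness} \cite[Theorem 4.1.9]{Hor}. Let $U_s$ be subharmonic on a domain and locally uniformly bounded above. Unless $U_s\to-\infty$ locally uniformly, a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic $U$, and along it $\limsup\sup_KU_s\le\sup_KU$ for compact $K$.
\end{itemize}

For $v=(c,d)\in\C^2$ and $\tau\in\h$ with $u=c\tau+d\ne0$, define
\[ \E_v(\tau)=\bigl(u^2E_2(\tau)+\kappa cu,\ u^4E_4(\tau),\ u^6E_6(\tau)\bigr). \]

\begin{lemma}\label{lem:leaves}
\begin{enumerate}[label=(\roman*)]
\item We have $\E_{\lambda v}=\lambda^2\cdot\E_v$. If $v$ is the bottom row of $\gamma\in\SL_2(\Z)$, then $\E_v=E\circ\gamma$.
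\item The map $(\tau,v)\mapsto\E_v(\tau)$ is a local biholomorphism onto $\{\delta\ne0\}$.
\item We have $\E_v'=2\pi i\,u^{-2}\D(\E_v)$, and every germ of $\E_v$ is Zariski dense in $\C^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the transformation law of $E$. For (ii), use the coordinates $(\tau,u,c)$. The last two components depend only on $(\tau,u)$, have Jacobian a non-zero multiple of $u^9\Delta(\tau)$, and take every value with $\delta\ne0$. The first component is affine in $c$ with slope $\kappa u$. The identity in (iii) is rational in $v$ and holds for primitive $v\in\Z^2$ by (i), so it holds for all $v$. Density follows from Mahler's theorem.
\end{proof}

For a locally injective holomorphic function $\varphi$ with values in $\h$, put
\[ E^\varphi=\varphi'\cdot(E\circ\varphi)+\left(\frac{\kappa\varphi''}{2\varphi'},0,0\right). \]
The transformation law gives $E^{\gamma\circ\varphi}=E^\varphi$ for $\gamma\in\PSL_2(\Z)$. Let $b_\tau(z)=\re\tau+z\im\tau$. For $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\R)$ we have
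\begin{equation}\label{eq:slash}
E^{hb_\tau}(i)=\im\tau\cdot E^h(\tau),\qquad E^h(\tau)=\E_{(-c,a)}(h\tau).
\end{equation}
For fixed $\tau$, the functions $h\tau,c,a$ are local coordinates on $\SL_2(\C)$ near $\SL_2(\R)$. By Lemma \ref{lem:leaves}(ii), the map $h\mapsto E^h(\tau)$ thus extends to a local biholomorphism there. In particular, no non-zero polynomial vanishes at $E^h(\tau)$ for a set of real $h$ of positive measure.

\section{Approximation near the Real Line}\label{sec:approx}

The first lemma is a variant of the one-variable case of Aslanyan's modular approximation theorem \cite{Asl26}, which builds on \cite{Gal25}. The idea of applying Ratner's theorem to osculating M\"obius maps is his. We include the proof because we need the explicit form of $\psi_T$.

\begin{lemma}\label{lem:ratner}
Let $f_1,\dots,f_m$ be holomorphic near $x\in\R$ and real on $\R$, with $f_k'(x)>0$. Suppose that the numbers $f_k(x)$ are irrational and lie in distinct $\PGL_2(\Q)$-orbits. Put $\psi_T(\tau)=x-1/(\tau+T)$. For every $h\in\PSL_2(\R)^m$ there are $T_s\to+\infty$ and $\gamma_{k,s}\in\PSL_2(\Z)$ such that, locally uniformly on $\h$,
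\[ \gamma_{k,s}\circ f_k\circ\psi_{T_s}\to h_k,\qquad T_s^{-2}\cdot E(f_k\circ\psi_{T_s})\to f_k'(x)^{-1}\cdot E^{h_k}. \]
\end{lemma}
\begin{proof}
Define $g_k\in\PSL_2(\R)$ by $g_k(z)=f_k(x)-f_k'(x)/(z+\beta_k)$, where $\beta_k=f_k''(x)/2f_k'(x)$. Then $g_k^{-1}f_k(x-1/z)=z+O(1/z)$ as $z\to\infty$. So, with $n_T(\tau)=\tau+T$, the maps $(g_kn_T)^{-1}f_k\psi_T$ tend to the identity. For the first assertion it is therefore enough to show that $(g_kn_T)_k$, $T\ge T_0$, is dense modulo $\Gamma=\PSL_2(\Z)^m$ for every $T_0$.

By Ratner's theorem \cite{Rat91}, the closure of this forward orbit is $\Gamma Lg$, where $L$ is a closed connected subgroup containing $(g_kn_Tg_k^{-1})_k$ and $\Gamma\cap L$ is a lattice in $L$. The image of $L$ in the $k$-th factor meets $\PSL_2(\Z)$ in a lattice and contains the unipotent group fixing $f_k(x)$. It is not that group, as $f_k(x)$ is irrational, and it is not a Borel subgroup, as these have no lattices. So $L$ surjects onto each factor. If $L$ is proper, Goursat's lemma shows that its image in some pair of factors $k\ne l$ is the graph of conjugation by some $g_0\in\PGL_2(\R)$. Then $g_0$ commensurates $\PSL_2(\Z)$, so $g_0\in\PGL_2(\Q)$. Comparing fixed points of the unipotent groups gives $g_0f_k(x)=f_l(x)$, a contradiction.

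For $\varphi=f_k\circ\psi_{T_s}$ we now have $E^\varphi\to E^{h_k}$, $\varphi'\sim f_k'(x)T_s^{-2}$ and $\varphi''/\varphi'\to0$. This gives the second assertion.
\end{proof}

Near the cusp we use the birational coordinates
\[ \ell=R/Q,\qquad \sigma=PQ/R-1,\qquad \rho=\delta/Q^3, \]
with inverse $P=\ell(1+\sigma)$, $Q=\ell^2/(1-\rho)$, $R=\ell Q$.

\begin{lemma}\label{lem:explicit}
Let $x\in\R$. In each case below there are holomorphic maps $z_t$ with values in $\h_\pm$ such that $z_t\to x$, and the stated limit holds, locally uniformly as $t\to+\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $a>0$ and $\lambda\in\R^\times$, then $t^{-a}\cdot E(z_t(\tau))\to\lambda\cdot E(\tau)$ for $\tau\in\h$.
\item If $0<\eta<\min(b,\frac12)$, $\ell^0>0$ and $\sigma^0\in\kappa\R_{>0}$, then for $\tau\in\C$
\[ (t^{-1}\ell,\,t^\eta\sigma,\,t^b\rho)\bigl(E(z_t(\tau))\bigr)\to(\ell^0,\sigma^0,1728e^{2\pi i\tau}). \]
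\end{enumerate}
\end{lemma}
\begin{proof}
Given functions $c(t),m(t)\to\infty$, choose a prime $c\sim c(t)$, a reduced fraction with denominator $c$ tending to $x$, and $\gamma\in\SL_2(\Z)$ which sends $\infty$ to this fraction and has bottom row $(c,d)$ with $|d/c-m(t)|\le1$. For $\tau\in\h$ with $|\tau|=o(m(t))$ we have $u=c\tau+d\sim c(t)m(t)$, so $\gamma\tau\to x$, and
\[ E(\gamma\tau)=u^2\cdot\bigl(E_2(\tau)+\kappa c/u,\,E_4(\tau),\,E_6(\tau)\bigr). \]
For (i), take $c(t)=m(t)=(|\lambda|t^a)^{1/4}$ and $z_t=\gamma\tau$. If $\lambda<0$, work at $-x$ and take $z_t=-\gamma\tau$. For (ii), take $m(t)=\kappa t^\eta/\sigma^0$, $c(t)=\sqrt{\ell^0t}/m(t)$ and $z_t=\gamma(\tau+\frac{ib}{2\pi}\log t)$. At the shifted argument $q=t^{-b}e^{2\pi i\tau}$ and each Eisenstein series is $1+O(q)$. Hence $\ell\sim u^2$, $\sigma=(1+o(1))\kappa/m(t)+O(t^{-b})$ and $\rho\sim1728q$.
\end{proof}

\section{Solvability of Equations in One Variable}\label{sec:one}

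Let $f_1,\dots,f_m$ be holomorphic on a disc $D$ with real centre, real with positive derivative on $D\cap\R$, and with no two related by $\PGL_2(\Q)$. Let $M$ be a field of meromorphic functions on $D$ which contains $\C$ and the $f_k'$ and is closed under differentiation. For $H\in M[e_1,\dots,e_m]$ and $z\in\h$ near $D\cap\R$, let $H^\sharp(z)$ be the result of evaluating the coefficients of $H$ at $z$ and substituting $e_k=E(f_k(z))$.

\begin{proposition}\label{prop:one}
Let $F,G\in M[e_1,\dots,e_m]$, where $F$ is irreducible and divides neither $G$ nor any $\delta_k$. Then every point of $D\cap\R$ is a limit of points $z\in\h$ with $F^\sharp(z)=0\ne G^\sharp(z)$.
\end{proposition}

The proof involves finitely many polynomials over $M$. We work near a point $x\in D\cap\R$ at which their non-zero coefficients are holomorphic and non-zero, and at which Lemma \ref{lem:ratner} applies. This excludes only countably many $x$. Write $w(H)$ for the weight of $H$, $H_{\mathrm{top}}$ for its homogeneous part of that weight, and $\widetilde H$ for $H_{\mathrm{top}}$ with its coefficients evaluated at $x$. For $h\in\PSL_2(\R)^m$ put
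\[ e^h(\tau)=\bigl(f_k'(x)^{-1}\cdot E^{h_k}(\tau)\bigr)_k. \]
Along the sequence given by Lemma \ref{lem:ratner} we have
\begin{equation}\label{eq:limit}
T_s^{-2w(H)}H^\sharp\circ\psi_{T_s}\to\widetilde H\circ e^h.
\end{equation}

\subsection{Zeroes at bounded height}

\begin{lemma}\label{lem:jensen}
Let $\Phi,A,B\in\C[e_1,\dots,e_m]$ be non-zero, where $\Phi$ is irreducible, homogeneous, and divides neither $A$ nor any $\delta_k$. Then there are $h\in\PSL_2(\R)^m$ and $\tau_0\in\h$ such that $\Phi(e^h(\tau_0))=0\ne A(e^h(\tau_0))$ and $B\circ e^h\not\equiv0$.
\end{lemma}
\begin{proof}
We first show that $\phi(h)=\log|\Phi(e^h(i))|$ is integrable on the space $\Omega=(\PSL_2(\Z)\backslash\PSL_2(\R))^m$. In one factor, put $\tau=h(i)$, $y=\im\tau$ and $\omega=h'(i)/y$, so that $|\omega|=1$. Then
\begin{equation}\label{eq:frames}
E^h(i)=\bigl(y\omega E_2(\tau)+\tfrac3\pi(1-\omega),\ y^2\omega^2E_4(\tau),\ y^3\omega^3E_6(\tau)\bigr).
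\end{equation}
Haar measure is $y^{-2}\,d\re\tau\,dy\,d\arg\omega$, and the region $|\re\tau|\le\frac12$, $y\ge\frac12$ covers the quotient. On the product of these regions $\phi\le O(\sum_k\log(2+y_k))$, so only a lower bound is needed.

By \eqref{eq:frames}, $\Phi(e^h(i))$ is a power series in the $q_k=e^{2\pi i\tau_k}$ and the $\omega_k$ whose coefficients are polynomials in $y=(y_k)$. At $q=0$ the points \eqref{eq:frames} are Zariski dense in $\{\delta=0\}$. As $\delta_k\nmid\Phi$, the series is not divisible by $q_k$. Order its monomials lexicographically, starting with the exponent of $q_k$. The least monomial does not contain $q_k$; let $p_k(y)\neq0$ be its coefficient. Jensen's formula, applied in one variable after another, shows that the mean of $\phi$ over the arguments of all $q_l$ and $\omega_l$ is at least
\[ \log|p_k(y)|-O\Bigl(\sum_{l\ne k}y_l\Bigr). \]
This is integrable against $\prod_ly_l^{-2}dy_l$ on the set where $y_k=\max_ly_l$. Hence $\phi$ is integrable.

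Suppose that no $\Phi\circ e^h$ has an isolated zero. Then, for almost every $h$, the function
\[ \log|\Phi(e^h(\tau))|=\phi(hb_\tau)-w(\Phi)\log\im\tau \]
is harmonic in $\tau$; the equality follows from \eqref{eq:slash}. Integrate its mean value identity on the circle $|\tau-i|=\frac12$ over $h\in\Omega$. By invariance of the measure the terms in $\phi$ cancel. So $\log\im\tau$ has mean zero on that circle, which contradicts the strict concavity of $\log$.

Thus some $\Phi\circ e^{h^0}$ has an isolated zero. For complex $h$ near $h^0$, let $N(h)$ be the product of the values of $A\circ e^h$ at the nearby zeroes of $\Phi\circ e^h$. By Weierstrass preparation, $N$ is holomorphic. The map $(h,\tau)\mapsto e^h(\tau)$ is a submersion, and $\{\Phi=A=0\}$ has codimension at least $2$, so $N\not\equiv0$. Hence almost every real $h$ near $h^0$ satisfies both $N(h)\ne0$ and $B\circ e^h\not\equiv0$.
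\end{proof}

\subsection{Zero estimates at the cusp}
In this subsection $f_1(z)=z$ and $h_1(\tau)=-1/\tau$. Given $h_2,\dots,h_m$, take $T_s$ and $\gamma_{k,s}$ from Lemma \ref{lem:ratner}, and put $\zeta_s=\gamma_{1,s}^{-1}$ and $L_s=2\log T_s$. Then $\psi_{T_s}^{-1}\zeta_s\to h_1$ in $\PSL_2(\R)$. Since $\psi_T$ has bottom row $(1,T)$, the bottom row of $\zeta_s$ satisfies, up to sign,
\begin{equation}\label{eq:row}
c_s\sim T_s,\qquad d_s=o(T_s).
\end{equation}
In particular $\zeta_s$ maps $\{\im\tau>\frac12\}$ onto a disc in $\h$ which shrinks to $x$.

\begin{lemma}\label{lem:cusp}
Let $H\ne0$ have degree at most $1$ in $R_1$. For almost all $(h_2,\dots,h_m)$,
\[ L_s^{-1}\log\bigl|H^\sharp(\zeta_s(L_s\tau))\bigr|\to w(H)\quad\text{in }L^1_{\mathrm{loc}}(\h). \]
\end{lemma}
\begin{proof}
Put $\varphi_s=T_s^{-2w(H)}H^\sharp\circ\zeta_s$. By \eqref{eq:limit}, $\varphi_s\to\varphi$, where $\varphi(\tau)=\widetilde H(e^h(-1/\tau))$.

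\emph{An upper bound.} Let $\hgt(z)=\max_{\gamma\in\SL_2(\Z)}\im\gamma z$. Moving $z$ into the standard fundamental domain and using Lemma \ref{lem:leaves}(i), we get
\[ \max\bigl(|E_2(z)|,|E_4(z)|^{1/2},|E_6(z)|^{1/3}\bigr)\ll\hgt(z)/\im z. \]
At $z=f_k(\zeta_si)$ the right-hand side is $O(T_s^2)$, and its logarithm is $2$-Lipschitz for the hyperbolic metric. The Schwarz--Pick lemma, applied to $f_k\circ\zeta_s$ on $\{\im\tau>\frac12\}$, now gives constants $A\in\mathbb N$ and $A_0\ge1$ such that
\begin{equation}\label{eq:poly}
|\varphi_s(\tau)|\le A_0|\tau|^A\quad\text{for }\im\tau\ge1\text{ and all large }s.
\end{equation}

\emph{The limit does not decay.} As $y\to\infty$,
\[ E(i/y)=y\cdot(\tfrac6\pi-y,\,y^2,\,-y^3)+O(y^6e^{-2\pi y}),\qquad E^{h_k}(i/y)=y\cdot E^{h_kb_{i/y}}(i). \]
The polynomial $\widetilde H\bigl((\frac6\pi-y,y^2,-y^3),e_2,\dots,e_m\bigr)$ is non-zero. Otherwise, by homogeneity, $\widetilde H$ would vanish on $\{\delta_1=0\}$, which its degree in $R_1$ rules out. For almost all $(h_2,\dots,h_m)$, the leading coefficient of this polynomial in $y$ is non-zero at $e^h(i)$. By Poincar\'e recurrence we may also assume that $(h_kb_{i/y})_{k\ge2}$ tends to $(h_k)_{k\ge2}$ modulo $\PSL_2(\Z)^{m-1}$ along some sequence $y\to\infty$. Along that sequence $|\varphi(iy)|$ is bounded away from $0$.

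\emph{Conclusion.} Let $U_s(\tau)=L_s^{-1}\log|\varphi_s(L_s\tau)|$ and $K=\{|\tau-i|\le\frac12\}$. By \eqref{eq:poly}, $\limsup U_s\le0$ locally uniformly. Suppose that $\sup_KU_s\le-\eta<0$ along a subsequence. The Green function
\[ g_s(\tau)=\log\left|\frac{\tau+i(L_s-2)}{\tau-iL_s}\right| \]
of $\{\im\tau>1\}$ is at most $2$ on the boundary of $L_sK$. By the maximum principle,
\[ \log|\varphi_s(\tau)/A_0\tau^A|\le-\tfrac12\eta L_sg_s(\tau)\quad\text{for }\im\tau>1,\ \tau\notin L_sK. \]
Letting $s\to\infty$ gives $|\varphi(iy)|\le A_0y^Ae^{-\eta(y-1)}$ for all $y>1$, a contradiction. So $\sup_KU_s\to0$. By compactness, every subsequence of $U_s$ has a further subsequence converging in $L^1_{\mathrm{loc}}$ to a subharmonic $U\le0$ with $\sup_KU=0$. Such a $U$ vanishes identically.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curve}}

\begin{proof}[Proof of Proposition \ref{prop:one}]
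\textbf{Suppose that no $\delta_k$ divides $F_{\mathrm{top}}$.} We may choose $x$ so that no $\delta_k$ divides $\widetilde F$. Let $\Phi$ be an irreducible factor of $\widetilde F$, and let $H$ be the resultant of $F$ and $G$ with respect to a coordinate occurring in $\Phi$. Then $H$ is a non-zero element of the ideal $(F,G)$. It does not contain that coordinate, so $\Phi\nmid\widetilde H$. Apply Lemma \ref{lem:jensen} with $A=\widetilde H$ and $B=\widetilde F$. By \eqref{eq:limit} and Rouch\'e's theorem, $F^\sharp\circ\psi_{T_s}$ has zeroes $\tau_s\to\tau_0$, and $H^\sharp(\psi_{T_s}\tau_s)\ne0$ for large $s$. So $G^\sharp$ does not vanish at the points $\psi_{T_s}\tau_s$, which tend to $x$.

\smallskip\noindent
\textbf{Suppose that some $\delta_k$ divides $F_{\mathrm{top}}$.} After renumbering and taking $f_1$ as the local coordinate, we may assume that $k=1$ and $f_1(z)=z$. Write $F=\sum_a\delta_1^aF_a$ with $F_a$ of degree at most $1$ in $R_1$, and put $N_a=6a+w(F_a)$ when $F_a\ne0$. We have $F_0\ne0$ because $\delta_1\nmid F$, and $N_0<\max_aN_a$ because $\delta_1\mid F_{\mathrm{top}}$. Choose $h$ so that Lemma \ref{lem:cusp} holds for the non-zero $F_a$ and for the resultant $H$ below. Since $\delta_1^\sharp(\zeta_s\tau)=1728(c_s\tau+d_s)^{12}\Delta(\tau)$, \eqref{eq:row} gives
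\[ L_s^{-1}\log|\delta_1^\sharp(\zeta_s(L_s\tau))|\to6-2\pi\im\tau. \]
Therefore
\begin{equation}\label{eq:corner}
L_s^{-1}\log|F^\sharp(\zeta_s(L_s\tau))|\to U(\tau):=\max_a\,(N_a-2\pi a\im\tau).
\end{equation}
Indeed, off finitely many horizontal lines the maximum is attained only once, so the convergence holds locally in measure. By compactness it holds in $L^1_{\mathrm{loc}}$.

The maximum is attained at some $a>0$ when $\im\tau$ is small, and at $a=0$ when $\im\tau$ is large. So $U$ is not harmonic. Taking Laplacians in \eqref{eq:corner}, we find a disc $B\Subset\h$ in which $F^\sharp(\zeta_s(L_s\tau))$ has $\gg L_s$ zeroes, counted with multiplicity.

Ramanujan's equations give $F^\partial\in M[e_1,\dots,e_m]$ with $(F^\sharp)'=(F^\partial)^\sharp$. If $F$ divided $F^\partial$, then $F^\sharp$ would solve a homogeneous first-order linear differential equation which is regular at the points of $\h$ near $x$, so it could have no isolated zeroes there. Hence $F\nmid GF^\partial$, and the resultant $H$ of $F$ and $GF^\partial$ with respect to $R_1$ is a non-zero element of $(F,GF^\partial)$. By Lemma \ref{lem:cusp}, $H^\sharp(\zeta_s(L_s\tau))$ has $o(L_s)$ zeroes in $B$. But if $G^\sharp$ vanishes at a zero of $F^\sharp$ of order $\mu$, then $H^\sharp$ vanishes there to order at least $\mu$. So for large $s$ some of the zeroes found above are not zeroes of $G^\sharp$. These tend to $x$.
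\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
If $V=W\times\C^{3n}$, the result is Pila's theorem, applied after changing the signs of some $X_k$. Otherwise the generic fibre of $V$ over $W$ is defined by an irreducible $F\in\C(W)[e_1,\dots,e_n]$ which divides no $\delta_k$. Given $G\in\C(W)[e_1,\dots,e_n]$ not divisible by $F$, it suffices to find solutions with $G\ne0$ over infinitely many points of $W$.

We may assume that $e_1$ occurs in $F$. Parametrise a branch of $W$ as $X_k=f_k(z)$, where $f_1(z)=z$ and $z$ lies in a disc $D$ with real centre. After shrinking $D$ and renumbering, $f_1,\dots,f_m$ are real with non-vanishing derivative on $D\cap\R$, while $f_k(D)\cap\R=\emptyset$ for $k>m$. Replacing $(f_k,e_k)$ by $(-f_k,(-1)\cdot e_k)$ where necessary, we may assume that $f_k'>0$ on $D\cap\R$ for $k\le m$, and that $f_k(D)\subseteq\h$ for $k>m$.

Let $M$ be generated over $\C(W)$ by the components of $E(f_k)$, $k>m$. This field is closed under differentiation, and by Pila's theorem the generators are algebraically independent. By Gauss's lemma, $F$ remains irreducible in $M[e_1,\dots,e_m]$ and divides neither $G$ nor any $\delta_k$ there. Proposition \ref{prop:one} now gives the required solutions, with $z_1\in\h$.
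\end{proof}

\section{A Criterion for Transversality}\label{sec:trans}

Let $Z\subseteq(\C^3)^n$ be irreducible of dimension $2n$, and write $Z_I$ for the Zariski closure of its projection to $(e_k)_{k\in I}$. Let $\C^3_k$ denote the $k$-th factor. A smooth point $e\in Z$ with all $\delta_k\ne0$ is \emph{transversal} if the vectors $\D(e_k)\in\C^3_k$ span a complement of $T_eZ$.

\begin{proposition}\label{prop:real}
Suppose that no $\delta_k$ vanishes identically on $Z$ and that $\dim Z_I\ge2|I|$ for all $I$. Suppose there is a chain $\emptyset=I_0\subseteq\dots\subseteq I_r=\{1,\dots,n\}$ such that $\dim Z_{I_l}=2|I_l|$ and $Z_{I_l}$ involves $P_k$ for at most one $k\in I_l\setminus I_{l-1}$. Then the transversal points of the form $(\lambda_k\cdot E(\tau_k))_k$, with $\lambda_k\in\R^\times$ and $\tau_k\in\h$, are Zariski dense in $Z$.
\end{proposition}
\begin{proof}
Call $\E_v(\tau)$ \emph{real} if $v\in\R^2\cup i\R^2$, and call $e$ real if every $e_k$ is real.

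\smallskip\noindent\emph{Step 1: one real transversal point is enough.} Let $(\E_{v_k^0}(\tau_k^0))_k$ be such a point. By Lemma \ref{lem:leaves} and the implicit function theorem, for $v\in\C^{2n}$ near $v^0$ the product of the curves $\E_{v_k}$ meets $Z$ at a nearby transversal point $p(v)$, and $p$ is a local biholomorphism to $Z$. Consider those $v$ for which each $v_k$ is a real or purely imaginary multiple of a primitive integer vector. They are dense in a real form of $\C^{2n}$ through $v^0$, so the corresponding points $p(v)$ are Zariski dense in $Z$. They have the required form by Lemma \ref{lem:leaves}(i).

\smallskip\noindent\emph{Step 2: the case $r=1$.} We may assume that $Z$ does not involve $P_2,\dots,P_n$. Let $Z^\circ$ be the Zariski open set of smooth points $e$, with all $\delta_k\ne0$, for which there are $a_k\in\C^3_k$ such that $\D(e_1),a_2,\dots,a_n$ span a complement of $T_eZ$.

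We claim that $Z^\circ\ne\emptyset$. For a general $e\in Z$ and a set $I$ with complement $J$,
\begin{equation}\label{eq:rado}
\dim\Bigl(T_eZ+\bigoplus_{k\in I}\C^3_k\Bigr)=3|I|+\dim Z_J\ge2n+|I|.
\end{equation}
If $Z^\circ$ is empty, Rado's theorem gives a set $I\not\ni1$ such that, for general $e$, equality holds in \eqref{eq:rado} and $\D(e_1)$ lies in the space on the left. Then $\dim Z_J=2|J|$, and the vector field $\D$ in the first factor is tangent to $Z_J$. By Lemma \ref{lem:leaves}, its integral curves in $\{\delta\ne0\}$ are Zariski dense in $\C^3$. Hence $Z_J=\C^3\times Z_{J\setminus\{1\}}$, and $\dim Z_{J\setminus\{1\}}=2|J|-3$. This contradiction proves the claim.

The variety $Z_{\{1\}}$ is either $\C^3$ or a hypersurface other than $\{\delta=0\}$. By Mahler's theorem in the first case, and by Proposition \ref{prop:one} with $m=1$ and $M=\C$ in the second, $E(\h)\cap Z_{\{1\}}$ is Zariski dense in $Z_{\{1\}}$. So there is $e\in Z^\circ$ with $e_1$ real.

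For $k\ge2$ write $(Q_k,R_k)=(u^4E_4(\tau),u^6E_6(\tau))$. We can write $u=c\tau+d$ with $(c,d)\in\R^2$, and also $u=c'\tau+d'$ with $(c',d')\in i\R^2$. Since $c-c'=i\bar u/\im\tau\ne0$, we obtain two real points over $(Q_k,R_k)$, with distinct first coordinates $P$ and $P'$. The $(Q,R)$-components of $\D$ at these two points have determinant $\pm(P-P')\delta_k/6\ne0$, so they form a basis of $\C^2$.

The determinant of $\D(e_1),a_2,\dots,a_n$ modulo $T_eZ$ is a non-zero multilinear function of the $(Q,R)$-components of the $a_k$. Changing $P_2,\dots,P_n$ preserves $Z$ and its tangent space. So one of the $2^{n-1}$ real points just described is transversal.

\smallskip\noindent\emph{Step 3: induction on $r$.} Put $I=I_{r-1}$. Let $Z^*\subseteq Z$ be a dense open set of smooth points on which all $\delta_k$ are non-zero and all coordinate projections have maximal rank. By induction, $Z_I$ has a real transversal point $b$ in the image of $Z^*$. The fibre of $Z^*$ over $b$ is smooth of dimension $2(n-|I|)$. Its projection to a set $I'$ of the remaining factors has rank $\dim Z_{I\cup I'}-2|I|\ge2|I'|$ everywhere. So Steps 1 and 2 apply to the closure of any component of this fibre, and give a real transversal point of the fibre. Since $b$ is transversal in $Z_I$, this point is transversal in $Z$.
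\end{proof}

\section{The Main Result}\label{sec:main}

Fix $V$ as in Theorem \ref{thm:main} and put $K=\C(X_1,\dots,X_n)\subseteq\C(V)$. Dominance says that $\td_KK(e_k:k\in I)\ge2|I|$ for all $I$, with equality for $I=\{1,\dots,n\}$.

\subsection{Degenerating a dominant variety}
Let $K_t$ be obtained from $K$ by adjoining all rational powers of a new variable $t$. Give it the valuation $\nu$ which is trivial on $K$ and has $\nu(t)=-1$. All valuations below extend this one, and bars denote residues.

\begin{proposition}\label{prop:degen}
There are a set $C\subseteq\{1,\dots,n\}$, a valuation $\nu$ on an extension of $\C(V)K_t$, and rational numbers $a_k>0$ for $k\notin C$ and $0<\eta_k<\min(b_k,\frac12)$ for $k\in C$, such that the triples
\[ \hat e_k=t^{-a_k}\cdot e_k\quad(k\notin C),\qquad \hat e_k=(t^{-1}\ell_k,\,t^{\eta_k}\sigma_k,\,t^{b_k}\rho_k)\quad(k\in C) \]
are integral, and their residues $\bar e_k$, written $(\bar\ell_k,\bar\sigma_k,\bar\rho_k)$ for $k\in C$, satisfy the following.
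\begin{enumerate}[label=(\roman*)]
\item We have $\delta(\bar e_k)\ne0$ for $k\notin C$, and $\bar\rho_k\ne0$ for $k\in C$.
\item Put $e_k^*=\bar e_k$ for $k\notin C$ and $e_k^*=(\bar\ell_k,\bar\sigma_k)$ for $k\in C$. Then for all $I$ we have $\td_KK(e_k^*:k\in I)\ge2|I|$.
\end{enumerate}
\end{proposition}
\begin{proof}
The idea is to intersect $V$ with a product of large generic curves. For a set $C$, let $\mathcal L_C$ be generated over $\C(V)K_t$ by indeterminates $u_k$ and $\beta_k=(\beta_{k,1},\beta_{k,2},\beta_{k,3})$ for $k\notin C$. Given rational numbers $\eta_k$ for $k\in C$, put
\[ \Lambda_k=\begin{cases}(\alpha_k,\beta_k),\ \text{ where }\alpha_k=t^{-1}\cdot e_k-u_k\cdot\beta_k,&k\notin C,\\ (t^{-1}\ell_k,\,t^{\eta_k}\sigma_k),&k\in C.\end{cases} \]
The total number of entries of $\Lambda=(\Lambda_k)_k$ is $6n-4|C|=\td_{K_t}\mathcal L_C$. Call $C$ \emph{attainable} if, for some $\eta_k\in(0,\frac12)$, there is a valuation on $\mathcal L_C$ such that:
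\begin{itemize}
\item the entries of $\Lambda$ are integral, with residues algebraically independent over $K$;
\item $\nu(\rho_k)>\eta_k$ for all $k\in C$.
\end{itemize}
In this case $\mathcal L_C$ is finite over $K_t(\Lambda)$ and $\nu$ extends the Gauss valuation, so the value group is $\Q$.

The empty set is attainable. By \eqref{eq:rado} for the generic fibre of $V$ over the $X$-coordinates, and by Rado's theorem, generic vectors of the factors $\C^3_k$ span a complement of the tangent space of that fibre. The vectors $\partial(u_k\cdot\beta_k)/\partial u_k$ are generic, so the map $(e,u)\mapsto\alpha$ is generically \'etale. Thus $\Lambda$ is a transcendence basis, and any extension of the Gauss valuation will do.

Let $C$ be a maximal attainable set. For $k\in C$ put $b_k=\nu(\rho_k)$, which is finite because $\delta_k\ne0$. For $k\notin C$ put $a_k=1+\max(0,-\nu(u_k))$, and let $\bar u_k$ be the residue of $t^{1-a_k}u_k$. Then
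\[ \bar e_k=\bar\alpha_k+\bar u_k\cdot\bar\beta_k\ \text{ if }a_k=1,\qquad \bar e_k=\bar u_k\cdot\bar\beta_k\text{ with }\bar u_k\ne0\ \text{ if }a_k>1. \]
In both cases the six entries of $\bar\Lambda_k$ satisfy
\begin{equation}\label{eq:four}
\td_{K(\bar e_k)}K(\bar e_k,\bar\Lambda_k)\le4.
\end{equation}
As the entries of $\bar\Lambda$ are algebraically independent, (ii) follows.

It remains to exclude $\delta(\bar e_k)=0$ for some $k\notin C$. Suppose this holds. Then $a_k=1$, since $\delta(\bar\beta_k)\ne0$. By (ii), $\bar e_k$ is a generic point of the surface $\{\delta=0\}$. So $t^{-1}\ell_k$ and $\sigma_k$ are integral, their residues generate $K(\bar e_k)$, and $\nu(\rho_k)>0$. Let $\Lambda'$ be the tuple attached to $C'=C\cup\{k\}$ and $\eta_k=0$. By \eqref{eq:four} its residues are algebraically independent. Thus $C'$ would be attainable except that $\eta_k=0$. We now perturb $\eta_k$.

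Choose a rational $\theta>0$ with $\nu(\rho_l)>\eta_l+\theta$ for all $l\in C'$. Take new indeterminates $\xi_l$, and put
\[ \Xi=\sum_{l\in C'}\xi_l\,t^{\eta_l+\theta}\rho_l. \]
For rational $\eta\ge0$, let $\nu_\eta$ be the Gauss valuation on $K_t(\Lambda',\xi)$ with $t^\eta\sigma_k$ in place of $\sigma_k$. The minimal polynomial of $\Xi$ over this field has a root of positive valuation for $\nu_0$. By the Newton polygon, this means that some coefficient has smaller valuation than the constant coefficient. The value of $\nu_\eta$ at a fixed non-zero element is continuous in $\eta$, so the same holds for some $0<\eta<\min(\theta,\frac12)$. Hence $\nu_\eta$ has an extension $\nu'$ to $\mathcal L_{C'}(\xi)$ with $\nu'(\Xi)>0$.

Since $\mathcal L_{C'}$ is algebraic over $K_t(\Lambda')$, the residues of the $\xi_l$ remain algebraically independent over its residue field. So every term of $\Xi$ has positive valuation. This gives $\nu'(\rho_l)>\eta_l$ for $l\in C$ and $\nu'(\rho_k)>\theta>\eta$. Thus $C'$ is attainable, contrary to maximality.
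\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $V^\circ\subseteq V$ be a dense open set on which all $Q_kR_k\delta_k$ are non-zero. We must find a solution in $V^\circ$.

\smallskip\noindent\emph{The limiting variety.} Take the data of Proposition \ref{prop:degen}. Put $s=t^{-1/N}$, where $N$ is a common denominator of all the exponents. Let $\X\subseteq\C\times\C^{4n}$ be the irreducible variety with generic point $(s,X,\hat e)$. It has dimension $3n+1$, and $\C^\times\times V^\circ$ is identified with an open subset $\X^\circ$ of it. The point $(0,X,\bar e)$ lies on the fibre $\X_0=\X\cap\{s=0\}$, which has dimension $3n$. By Proposition \ref{prop:degen}(ii), it is the generic point of a component $\Y$ of $\X_0$, and the $\bar\rho_k$ are algebraic over $K(e^*)$.

Choose a dense open set $\Y^\circ\subseteq\Y$ on which all $\bar\rho_k$ are non-zero and the projection forgetting them has finite fibres. We also require $\Y^\circ$ to avoid:
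\begin{itemize}
\item the other components of $\X_0$;
\item the closure of $\X\setminus(\X_0\cup\X^\circ)$;
\item the image of the singular locus of the normalisation of $\X$.
\end{itemize}
This is possible because each of these sets meets $\Y$ in dimension less than $3n$.

\smallskip\noindent\emph{Solving the limiting system.} Let $B$ be the complement of $C$, and let $K'=K(e_k^*:k\in C)$. By Proposition \ref{prop:degen}(ii), $K'$ is purely transcendental of degree $2|C|$ over $K$, and
\[ \td_{K'}K'(\bar e_k:k\in I)\ge2|I|\quad\text{for }I\subseteq B. \]
An algebraic relation over $K_t$ between integral elements reduces to one over $K$ between their residues. So the $e_k^*$ with $k\in I_l$ have transcendence degree at most $2|I_l|$ over $K$, and equality holds above for $I=I_l\cap B$. For the same reason, if $k\in I_l\cap B$ and $V_{I_l}$ does not involve $P_k$, then omitting $\bar P_k$ lowers this transcendence degree by one.

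Choose $x\in\R^n$ and, for $k\in C$, numbers $\ell_k^0>0$ and $\sigma_k^0\in\kappa\R_{>0}$, all algebraically independent over a countable field of definition of $\Y$ and $\Y^\circ$. Let $\Y'$ be a component of the fibre of $\Y$ over $X=x$, $\bar\ell_k=\ell_k^0$, $\bar\sigma_k=\sigma_k^0$. It meets $\Y^\circ$. Let $Z$ be the Zariski closure of its projection to $(\C^3)^B$. The transcendence degrees just computed, together with Proposition \ref{prop:degen}(i), show that $Z$ satisfies the hypotheses of Proposition \ref{prop:real} for the chain $I_l\cap B$. Hence there is a point $p\in\Y'\cap\Y^\circ$, lying on no other component of the fibre, whose image in $Z$ is a transversal point $(\lambda_k\cdot E(\tau_k^0))_{k\in B}$. (If $B$ is empty, any point of $\Y'\cap\Y^\circ$ will do.)

Define $\Psi(\tau)=(0,x,(\Psi_k(\tau_k))_k)$, where
\[ \Psi_k(\tau_k)=\lambda_k\cdot E(\tau_k)\quad(k\in B),\qquad \Psi_k(\tau_k)=(\ell_k^0,\sigma_k^0,1728e^{2\pi i\tau_k})\quad(k\in C). \]
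Since $\bar\rho_k(p)\ne0$, we can choose $\tau_k^0\in\C$ for $k\in C$ so that $\Psi(\tau^0)=p$. Then $\tau^0$ is isolated in $\Psi^{-1}(\X)$. Indeed, if $\tau$ is near $\tau^0$ and $\Psi(\tau)\in\X$, then $\Psi(\tau)\in\Y'$. Transversality gives $\tau_k=\tau_k^0$ for $k\in B$, and the finiteness of the fibres then gives it for $k\in C$.

\smallskip\noindent\emph{Returning to $V$.} Now let $t$ be a large real number. Lemma \ref{lem:explicit} gives maps $z_{k,t}(\tau_k)$ tending to $x_k$. Let $\Psi_t(\tau)$ be the point $(s,X,\hat e)$ computed from $s=t^{-1/N}$, $X_k=z_{k,t}(\tau_k)$ and $e_k=E(z_{k,t}(\tau_k))$. By that lemma, $\Psi_t\to\Psi$ uniformly near $\tau^0$.

Let $\pi$ be the normalisation map of $\X$, restricted to a coordinate chart in $\C^{3n+1}$ around a point over $p$. As $\pi$ has finite fibres, the map $(\omega,\tau)\mapsto\pi(\omega)-\Psi(\tau)$ has an isolated zero over $(p,\tau^0)$. Its source and target both have dimension $4n+1$. By Rouch\'e's theorem, for large $t$ there is a $\tau$ such that $\Psi_t(\tau)$ lies in $\X$ and is as close to $p$ as we wish. This point has $s\ne0$, so by the choice of $\Y^\circ$ it lies in $\X^\circ$. Therefore $z_k=z_{k,t}(\tau_k)$ gives a solution in $V^\circ$. \qed

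\begin{remark}
The lower half-plane enters only through the choice made for $k\ge2$ in Step 2 of Proposition \ref{prop:real}. For triangular $V$, and in particular for $n=1$, the solutions can therefore be taken in $\h^n$.
\end{remark}

\subsection{An example, and the remaining cases}\label{subsec:examples}

\begin{example}\label{ex:diag}
Theorem \ref{thm:main} has no freeness hypothesis, and in that generality the restriction on second derivatives cannot be dropped. Let $V\subseteq\C^8$ be the non-degenerate dominant variety given by
\[ j(z_1)=j(z_2),\qquad \frac{j''(z_1)}{j'(z_1)^2}=\frac{j''(z_2)}{j'(z_2)^2}. \]
At a solution with $j'(z_1)\ne0$, the first equation gives $z_2=\gamma z_1$ with $\gamma\in\PGL_2(\Z)$. The chain rule turns the second equation into $\gamma''(z_1)=0$. So $\gamma(z)=\pm z+m$ with $m\in\Z$, and $j'(z_1)^2=j'(z_2)^2$. Hence the solutions are not Zariski dense.
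\end{example}

A free variety can degenerate to this one: write its equations in the coordinates $e_k$ and replace $Q_1$ by $Q_1+1$. So a proof of ECD for all dominant varieties would have to look beyond the leading-order limits used here.

For $n=2$, our theorems leave two kinds of broad and free variety of dimension $6$ untreated. The first are the dominant varieties which involve both second derivatives and are not triangular for either ordering of the variables. The second are those on which $X_1$ and $X_2$ are independent but which do not involve one of the blocks $Y_k$ at all, such as $j''(z_1)=0$, $z_2=j'(z_1)$. We do not settle ECD for these.

\end{document}
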